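\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Primitive automorphisms with a big sum of eigenclasses]{The structure of primitive automorphisms with a big sum of nef eigenclasses}
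\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a strongly primitive automorphism of a projective manifold $X$ such that a sum of nef eigenclasses of $g$, with eigenvalues other than $1$, is big. It is shown that either $g$ comes from an abelian variety, or there are just two eigenvalues $\lambda, \lambda^{-1}$ and $\dim X$ is even. In odd prime dimension, the proper $g$-periodic subvarieties of positive dimension are therefore not Zariski dense. Rationally connected examples exist exactly in the dimensions divisible by $2$, $3$ or $5$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. Let $X$ be a projective manifold of dimension $n$, and let $g \in \Aut(X)$ have dynamical degrees $d_p(g)$. As in \cite{Z1}, $g$ is \emph{strongly primitive} if no positive power of $g$ descends along a dominant rational map $X \dashrightarrow Z$ with $0 < \dim Z < n$. We call $(X,g)$ a \emph{Kummer example} if it is birationally conjugate to the map induced on $A/G$ by $g_A$, where $A$ is an abelian variety, $G$ is a finite group of variety automorphisms of $A$, and $g_A$ is a variety automorphism normalizing $G$.

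Zhang \cite{Z1} studied a strongly primitive $g$ of positive entropy through its nef eigenclasses. He bounded the number of periodic divisors. He also showed that, if $X$ is uniruled or $\kappa(X) \ge 0$, then $X$ is weak Calabi-Yau, rationally connected, or birational to an abelian variety. This leaves open what $g$ can be in the first two cases. We address that question, in every dimension, when $g$ has enough nef eigenclasses:
\begin{itemize}
\item[$(*)$]
There are nonzero nef classes $L_1, \dots, L_r \in \NS_{\R}(X)$ with $g^*L_i = \lambda_i L_i$ and $\lambda_1 > \dots > \lambda_r$, such that $B := \sum L_i$ is big. If some $\lambda_i$ equals $1$, we also require $K_X . B^{n-1} \le 0$.
\end{itemize}

\begin{theorem}\label{ThA}
Let $X$ be a projective manifold of dimension $n$, and $g \in \Aut(X)$ a strongly primitive automorphism of positive entropy satisfying $(*)$. Then at least one of the following holds.
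\begin{itemize}
\item[(1)] $(X,g)$ is a Kummer example.
\item[(2)] $r = 2$, $\lambda_1\lambda_2 = 1$, $n$ is even, and $d_p(g) = \lambda_1^{\min\{p,\, n-p\}}$ for all $p$.
\end{itemize}
In particular, $(X,g)$ is a Kummer example if $n$ is odd or $r \ge 3$.
\end{theorem}

Thus a non-Kummer example has the pattern of dynamical degrees seen on hyperk\"ahler manifolds. The manifold $X$ may be rationally connected, $B$ is not assumed to be semi-ample, and the $\lambda_i$ may satisfy any multiplicative relations. The main new ingredient is the next result, which involves no automorphism. Here $\nu(L)$ is the numerical dimension and $n(L)$ the nef dimension; see \ref{conv}.

\begin{theorem}\label{ThB}
Let $X$ be a projective manifold of dimension $n$, and $L, D \in \NS_{\R}(X)$ nef classes with $n(L) = n$ and $\nu := \nu(L) \le n-2$. If the curve class $K_X . L^{\nu} . D^{n-\nu-2}$ is numerically zero, then
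$$c_2(X) . L^{\nu} . D^{n-\nu-2} \le 0 .$$
\end{theorem}

\begin{remark}\label{rThA}
\begin{itemize}
\item[(1)]
Conversely, every strongly primitive Kummer example of positive entropy satisfies $(*)$ on an equivariant resolution of $A/G$; see \ref{pfA}. So in odd dimension Theorem \ref{ThA} characterizes these examples. Condition $(*)$ also holds for positive entropy automorphisms of surfaces and of hyperk\"ahler manifolds, and for the induced maps on Hilbert schemes of points of surfaces (cf.~\cite{Og}). All of these fall under alternative (2), which cannot be omitted.

\item[(2)]
Condition $(*)$ remains a hypothesis. We do not know whether every strongly primitive automorphism of positive entropy satisfies it on some model.

\item[(3)]
Nakayama-Zhang \cite{NZ}, for polarized endomorphisms, and Zhang \cite{Z2}, for actions of $\Z^{n-1}$, reach torus quotients by comparing eigenvalues to make $c_1$ and $c_2$ vanish against a nef and big class. We follow this plan. The comparison gives no information on the part of $c_2(X) . B^{n-2}$ attached to a pair with $\lambda_i\lambda_j = 1$, and Theorem \ref{ThB} is what handles these pairs. For threefolds see also \cite{Le, OT}. Kummer surfaces are characterized by their measure of maximal entropy in \cite{CD, FT}.

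\item[(4)]
Theorem \ref{ThB} rests on the bound for Seshadri constants in \cite{EKL}; for the link between nef dimension and adjoint positivity, compare \cite{LP}. Lemma \ref{flat} uses Donaldson's limiting argument and is close to a theorem of Jinnouchi \cite{Ji}. Lemma \ref{poles} is a numerical analogue of Flenner's extension theorem \cite{Fl}.
\end{itemize}
\end{remark}

We record three consequences. The first extends \cite[Theorem 1.1 (2)]{Z1} to higher dimensions, under $(*)$. The second settles, for automorphisms satisfying $(*)$, Oguiso's question on rationally connected manifolds of odd dimension \cite[Question 1.9 (2)]{Og}. The third is the Kawaguchi-Silverman conjecture \cite{KS} for these automorphisms.

\begin{theorem}\label{ThC}
Consider pairs $(X,g)$ as in Theorem \ref{ThA}.
\begin{itemize}
\item[(1)]
If $n$ is an odd prime, then a proper closed subset of $X$ contains every $g$-periodic subvariety of dimension in $\{1, \dots, n-1\}$. A prime divisor in which such subvarieties are Zariski dense is $g$-periodic.
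\item[(2)]
A pair with $X$ rationally connected of dimension $n$ exists if and only if $n$ is divisible by $2$, $3$ or $5$.
\item[(3)]
Suppose that $(X,g)$ is defined over $\overline{\Q}$, and let $h \ge 1$ be an ample height. Then $\lim_k h(g^k(x))^{1/k} = d_1(g)$ for every $x \in X(\overline{\Q})$ with Zariski dense orbit.
\end{itemize}
\end{theorem}

\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Conventions and quoted facts.} We use \cite{KM} for the minimal model program and \cite{La} for positivity. A class means an element of $\NS_{\R}$. A class and its pullbacks are often denoted by the same letter.

(1) For a product $\Theta$ of classes, $\Theta \equiv 0$ means that $\Theta$ has zero intersection with all products of classes of complementary degree. For a nef class $L$, set $\nu(L) := \max\{k \,;\, L^k \not\equiv 0\}$. We use the \emph{Hodge index theorem} in this form: if $\Pi$ is a product of $n-2$ nef classes, $B^2 . \Pi > 0$ and $D . B . \Pi = 0$, then $D^2 . \Pi \le 0$, with equality only if $D . \Pi \equiv 0$.

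(2) A nef class $L$ has a \emph{nef reduction} $X \dashrightarrow Z$, unique up to birational equivalence. It is almost holomorphic, $L$ is numerically zero on its general fibres, and a curve $C$ through a very general point is contracted if and only if $L . C = 0$. See \cite[Theorem 2.1]{8aut}, whose proof applies to real classes. Set $n(L) := \dim Z$. So $n(L) = n$ means that all curves with $L . C = 0$ lie in a countable union of proper subvarieties.

(3) Slopes are taken with respect to products of $n-1$ nef classes. Maximal destabilizing subsheaves exist, and tensor products of semistable bundles are semistable \cite{GKP}. A torsion free sheaf $\SE$ embeds in $\SO(H_0)^{\oplus N}$ for some ample $H_0$. Hence $H_0 - c_1(\SF)/\rk \SF$ is pseudo-effective for all nonzero $\SF \subset \SE$. It follows that $\mu_{\max}$ is finite and that, if $B$ and $H - B$ are nef,
\begin{equation}\label{usc}
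\mu_{\max}(\SE, H^{n-1}) \le \mu_{\max}(\SE, B^{n-1}) + H_0 . (H^{n-1} - B^{n-1}).
\end{equation}

(4) For a nef and big class $B$, let $\Null(B)$ be the union of the positive-dimensional subvarieties $Z$ with $B^{\dim Z} . Z = 0$. It equals the augmented base locus of $B$ \cite{Bi}. So it is a proper closed subset, and each of its components is such a $Z$. A prime divisor $E$ is \emph{null} if $B^{n-1} . E = 0$. Modifying a sheaf along null divisors does not change its slopes with respect to $B^{n-1}$. If $B$ is pulled back by a generically finite morphism, then all exceptional divisors are null.

(5) We say that $(W,B)$ \emph{satisfies} (F) if $W$ is a projective manifold of dimension $n \ge 3$, $B$ is a nef and big class, $\Omega_W$ is semistable of slope zero with respect to $B^{n-1}$, and $\ch_2(W) . B^{n-2} = 0$. Here $\ch_2 = c_1^2/2 - c_2$.
\end{setup}

In the next lemma, $\xi$ is the tautological class of the bundle of one-dimensional quotients $\pi: \PP(\Omega_X \oplus \SO_X) \to X$, and $s_k := \pi_* \xi^{n+k}$. Thus $s_0 = 1$, $s_1 = K_X$ and $s_2 = K_X^2 - c_2(X)$. Fix an ample divisor $M_0$ with $\xi + M_0$ ample.

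\begin{lemma}\label{jets}
Let $X$ be a projective manifold of dimension $n$, $H$ an ample divisor, and $L$ a nef class with $n(L) = n$. For every $\delta > 0$ there is a $t > 0$ such that $N := \delta H + tL$ has the following properties.
\begin{itemize}
\item[(1)] $K_X + (n+1)N$ is pseudo-effective.
\item[(2)] For every class $M$ with $M - M_0$ nef,
$$\sum_{k=0}^n \binom{2n}{n-k} \, s_k . (N+M)^{n-k} \, \ge \, \binom{2n}{n} M^n .$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a countable union of proper subvarieties containing all curves of $L$-degree zero. Let $Z \not\subset \Sigma$ be a subvariety of dimension $d \ge 1$. Cutting $Z$ by very ample divisors through a point outside $\Sigma$, we see that $L . H^{d-1} . Z > 0$. The $Z$ with $(\delta H)^d . Z < (2d)^d$ form a bounded family, so for them $L . H^{d-1} . Z$ takes finitely many values. Hence for large $t$ we have $N^d . Z \ge (2d)^d$ for all $Z \not\subset \Sigma$.

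The same inequalities hold for every rational class $N'$ with $N' - N$ ample. By \cite[Theorem 3.1]{EKL}, they imply that the Seshadri constant of $N'$ at a very general point is at least $2$. So for large and divisible $j$, the sections of $jN'$ separate $j$-jets at some point \cite[Theorem 5.1.17]{La}.

Let $J$ be the bundle of $j$-jets of $\SO_X(jN')$. It has rank $R = \binom{n+j}{n}$, and we have obtained an injection $\SO_X^{\oplus R} \to J$. The graded bundle of the natural filtration of $J$ is
$$\bigoplus_{i=0}^j S^i\Omega_X \otimes \SO_X(jN') = S^j(\Omega_X \oplus \SO_X) \otimes \SO_X(jN').$$
Therefore $c_1(J) = jR\,(N' + K_X/(n+1))$ is effective. Letting $N' \to N$ gives (1).

For (2), we may assume by continuity that $M$ is rational. Then
$$R \cdot h^0(X, jM) \le h^0(X, J \otimes \SO_X(jM)) \le h^0\big(\PP(\Omega_X \oplus \SO_X), \, j(\xi + N' + M)\big).$$
The classes $M$ and $\xi + N' + M$ are ample. Comparing the coefficients of $j^{2n}$, we get $M^n/(n!)^2 \le (\xi + N' + M)^{2n}/(2n)!$. Now expand the right hand side and let $N' \to N$.
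\end{proof}

Assume $(*)$. Set $m_i := \nu(L_i)$ and $m := (m_1, \dots, m_r)$. For a multi-index $a \ge 0$, write $L^a := \prod L_i^{a_i}$. With $e_i$ the standard basis vectors, put
$$\beta_i := L^{m-e_i}, \qquad \Pi_{ij} := L^{m-e_i-e_j}, \qquad B_t := \sum t_i L_i \quad (t_i > 0).$$
The class $\Pi_{ii}$ is considered only when $m_i \ge 2$.

\begin{lemma}\label{eigen}
Let $(X,g)$ be as in Theorem \ref{ThA}.
\begin{itemize}
\item[(1)]
We have $\sum m_i = n$, $L^m > 0$ and $\prod \lambda_i^{m_i} = 1$. So $B_t^{n-1}$ is a positive combination of the $\beta_i$, and $B_t^{n-2}$ is a positive combination of the $\Pi_{ij}$.
\item[(2)]
$d_p(g)$ is the product of the $p$ largest $\lambda_i$, counted with multiplicities $m_i$. In particular, $r \ge 2$.
\item[(3)]
$n(L_i) = n$ for all $i$.
\item[(4)]
$\Omega_X$ is semistable of slope zero with respect to every $\beta_i$, and hence with respect to every $B_t^{n-1}$.
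\end{itemize}
\end{lemma}

\begin{proof}
(1) We use a lemma of Dinh-Sibony (\cite[Lemme 4.4]{DS}, \cite[Lemma 2.4]{Z1}). Let $\Theta$ be a product of at most $n-2$ nef classes, and let $M_1, M_2$ be nef. If $\Theta . M_1$ and $\Theta . M_2$ are numerically nonzero eigenvectors of $g^*$ with different eigenvalues, then $\Theta . M_1 . M_2 \not\equiv 0$.

By induction on $|a|$, this gives $L^a \not\equiv 0$ whenever $a \le m$ and $|a| \le n$. Suppose that $|m| > n$. Choose $a \le m$ with $|a| = n+1$, and $i \ne j$ with $a_i, a_j > 0$. The numbers $L^{a-e_i}$ and $L^{a-e_j}$ are nonzero and fixed by $g^*$, so $\lambda_i = \lambda_j$, which is false. Thus $|m| \le n$. Since $B^n > 0$, we get $|m| = n$ and $L^m > 0$. Applying $g^*$ gives $\prod \lambda_i^{m_i} = 1$.

(2) As $B$ is nef and big, $d_p(g) = \lim_k \big(((g^k)^*B)^p . B^{n-p}\big)^{1/k}$. Now use (1). If $r = 1$, then $\lambda_1 = 1$ and the entropy is zero.

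(3) The nef reduction of $L_i$ is $g$-equivariant, and its base is not a point since $L_i \ne 0$.

(4) We have $g^*\beta_i = \lambda_i^{-1}\beta_i$. So pulling back by $g$ multiplies $\beta_i$-slopes by $\lambda_i$, while it permutes the subsheaves of $\Omega_X$. If $\lambda_i \ne 1$, both the slope and the maximal slope of $\Omega_X$ must vanish.

Suppose that $\lambda_i = 1$. Then $K_X . \beta_i \le 0$, by $(*)$ and the previous case. Take $j \ne i$, so that $L_j . \beta_i = 0$. Apply Lemma \ref{jets} (1) to $L_j$, intersect with $\beta_i$ and let $\delta \to 0$. This gives $K_X . \beta_i \ge 0$, so the slope is zero. If $T_X$ were unstable, its maximal destabilizing subsheaf would be $g$-invariant, of rank less than $n$ and of positive slope. Such a subsheaf is a foliation with algebraic leaves by Campana-P\u{a}un \cite{CP}. This contradicts strong primitivity.
\end{proof}

\begin{lemma}\label{Bog}
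Let $B$ be a nef and big class on a projective manifold of dimension $n \ge 2$. If a torsion free sheaf $\SE$ is semistable of slope zero with respect to $B^{n-1}$, then $\ch_2(\SE) . B^{n-2} \le 0$.
\end{lemma}

\begin{proof}
Let $H \to B$ through rational classes with $H - B$ ample. By \eqref{usc}, the slopes of all Harder-Narasimhan factors $\SF$ of $\SE$ with respect to $H^{n-1}$ tend to zero. Bogomolov's inequality and the Hodge index theorem give
$$\ch_2(\SF) . H^{n-2} \le \frac{c_1(\SF)^2 . H^{n-2}}{2 \rk \SF} \le \frac{(c_1(\SF) . H^{n-1})^2}{2 \rk \SF \cdot H^n}.$$
Sum over the factors and pass to the limit.
\end{proof}

The next lemma is standard for a rational class $B$. Our classes are usually irrational, so we add a Diophantine approximation. A class is \emph{movable} if it lies in the closed cone generated by the linear systems without fixed components.

\begin{lemma}\label{mmp}
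Let $B$ be a nef and big class on a projective manifold $X$ of dimension $n$. There is a finite sequence $X \dashrightarrow Y$ of divisorial contractions and flips of $B$-trivial extremal rays, with $Y$ projective, $\Q$-factorial and terminal, such that the following holds. For every ample class $H$ on $Y$, the class $K_Y + H + \tau B$ is movable for some $\tau > 0$.
\end{lemma}

\begin{proof}
Consider all $\Q$-factorial terminal varieties reached from $X$ by finitely many $B$-trivial steps of minimal model programs for klt pairs. The class $B$ descends to a nef and big class on each of them. Choose one, $Y$, of minimal Picard number, and fix $H$.

Let $V \subset \NS_{\Q}(Y)$ be the smallest subspace with $B \in V \otimes \R$. Let $\eta > 0$. By Dirichlet's theorem there are Cartier divisors $D$ with class in $V$ and $\|D - qB\| < \eta$, for arbitrarily large $q$. Their real span contains $B = \lim D/q$, so they span $V$. Choose a basis $D_1, \dots, D_{\rho}$ among them. If $\eta$ is small, then
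$$H_s := \tfrac12 H + \sum s_a D_a$$
is ample for all $s \in [0, 6n]^{\rho}$, and for $s^0 := (3n, \dots, 3n)$ there is a $\tau > 0$ with $H + \tau B - H_{s^0}$ ample.

Choose $\Delta_s \equiv H_s$ to be a combination of general very ample divisors with small positive coefficients. Then $(Y, \Delta_s)$ is terminal. Run a $(K_Y + \Delta_{s^0})$-minimal model program with scaling. It terminates, since the boundary is big \cite[Corollary 1.4.2]{BCHM}.

We claim that every step is trivial for all the $D_a$. Suppose that this is true up to the model $Y'$. Then the $D_a$ are still Cartier on $Y'$. The earlier steps are also steps for each $K_Y + \Delta_s$, so each $(Y', \Delta_s)$ is klt. Let $\Gamma$ be a curve of minimal degree in the next extremal ray. The bound on the length of extremal rays \cite{Ka2} gives
$$(K_{Y'} + \Delta_s) . \Gamma \ge -2n \quad \text{for all } s \in [0,6n]^{\rho},$$
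while $(K_{Y'} + \Delta_{s^0}) . \Gamma < 0$. If $D_a . \Gamma \ge 1$, then changing $s_a$ from $3n$ to $0$ violates this bound. If $D_a . \Gamma \le -1$, then changing $s_a$ to $6n$ violates it. The claim follows.

So all steps are $B$-trivial. Since $B$ is big, none is of fibre type, and we end with a model $Y''$ on which $K_{Y''} + \Delta_{s^0}$ is nef. No component of $\Delta_{s^0}$ is contracted, so $Y''$ is terminal. By the choice of $Y$, all the steps are flips. Hence $K_Y + H_{s^0}$ is movable, and so is $K_Y + H + \tau B$.
\end{proof}

The next three lemmas will produce holomorphic $1$-forms from condition (F).

\begin{lemma}\label{small}
If $(W,B)$ satisfies {\rm (F)}, then $\nu(B|Z) \le n-3$ for every subvariety $Z \subset \Null(B)$.
\end{lemma}

\begin{proof}
The numerical dimension does not increase on passing to a subvariety. So we may assume that $Z$ is a component of $\Null(B)$. Then $\nu(B|Z) < \dim Z$, and only the case of a null divisor $Z = E$ remains.

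Let $\SE$ be the kernel of $\Omega_W(E) \to \Omega_E(E)$. As $E$ is a reduced Cartier divisor, its conormal sequence is exact on the left, and we get
$$0 \to \Omega_W \to \SE \to \SO_E \to 0 .$$
The sheaf $\SE$ is torsion free, and semistable of slope zero by \ref{conv} (4). Also $\ch_2(\SE) = \ch_2(W) - E^2/2$. Thus Lemma \ref{Bog} gives $E^2 . B^{n-2} \ge 0$. Since $E . B^{n-1} = 0$, the Hodge index theorem shows that $E . B^{n-2} \equiv 0$.
\end{proof}

\begin{lemma}\label{flat}
Suppose that $(W,B)$ satisfies {\rm (F)}, and set $U := W \setminus \Null(B)$. There are a unitary flat bundle $\SF$ on $U$ and a nonzero holomorphic bundle map $\sigma : T_U \to \SF$ whose norm, for a smooth metric on $T_W$, grows at most like a negative power of the distance to $\Null(B)$.
\end{lemma}

\begin{proof}
Fix a K\"ahler form $\omega$ in an ample class, and a smooth form $\theta \in B$. Choose $\psi \le 0$, smooth on $U$ and with analytic singularities along $\Null(B)$, such that $\theta + dd^c\psi \ge a\omega$ for some $a > 0$. For $0 < \eps \le 1$, Yau's theorem gives K\"ahler forms
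$$\omega_{\eps} = \theta + \eps\omega + dd^c\varphi_{\eps}, \qquad \omega_{\eps}^n = c_{\eps}\,\omega^n, \qquad \sup \varphi_{\eps} = 0 .$$
The constants $c_{\eps}$ are bounded above and away from zero. We use two known estimates, both uniform in $\eps$:
\begin{itemize}
\item[(a)] the $\varphi_{\eps}$ are bounded in every $C^k$-norm on compact subsets of $U$ \cite[\S 5]{BEGZ};
\item[(b)] the Green functions of the $\omega_{\eps}$, normalized to have mean zero, are bounded below \cite[Theorem 1.1]{GPSS}.
\end{itemize}
By (a), along a sequence $\eps \to 0$ the $\omega_{\eps}$ converge smoothly on $U$ to a K\"ahler form.

By \eqref{usc}, all Harder-Narasimhan slopes of $T_W$ with respect to $\omega_{\eps}$ tend to zero. The $L^2$-approximate critical Hermitian structures of \cite[Theorem 1.3]{LZZ} then give metrics $h_{\eps}$ on $T_W$ whose curvatures $F_{\eps}$ satisfy $\|\Lambda_{\omega_{\eps}} F_{\eps}\|_{L^2} \to 0$. Along Donaldson's heat flow, $|\Lambda F|^2$ is a subsolution of the heat equation. Running this flow long enough for each $\eps$, we may assume that $\sup |\Lambda_{\omega_{\eps}} F_{\eps}| \to 0$. The Chern-Weil formula, with a dimensional constant $\gamma_n$, gives
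$$\int_W |F_{\eps}|^2 \omega_{\eps}^n = \int_W |\Lambda_{\omega_{\eps}} F_{\eps}|^2 \omega_{\eps}^n - \gamma_n \ch_2(W) . [\omega_{\eps}]^{n-2} \longrightarrow 0 .$$
Apply Uhlenbeck's compactness theorem \cite[\S 5]{UY} on $U$. There is no bubbling, because the energy tends to zero. So along a subsequence, and after unitary gauge transformations over an exhaustion of $U$, the Chern connections converge weakly in $W^{1,p}_{\rm loc}$, $p > 2n$, to a flat unitary connection. Let $\SF$ be the limit bundle.

Let $\sigma_{\eps}$ be the identity map from $(T_W, \omega)$ to $(T_W, h_{\eps})$, and set $\Delta_{\eps} := \tr_{\omega_{\eps}} dd^c$. Below, the constants $C_i$ are independent of $\eps$. The Bochner formula and the choice of $\psi$ give
$$\Delta_{\eps} \log|\sigma_{\eps}|^2 \ge -C_1 \tr_{\omega_{\eps}}\omega - C_1, \qquad \Delta_{\eps}(\psi - \varphi_{\eps}) \ge a \tr_{\omega_{\eps}}\omega - n .$$
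So $u_{\eps} := \log|\sigma_{\eps}|^2 + (C_1/a)(\psi - \varphi_{\eps})$ satisfies $\Delta_{\eps} u_{\eps} \ge -C_2$ on $W$ in the sense of distributions. Multiply $h_{\eps}$ by a constant so that $\sup u_{\eps} = 0$. Then
$$|\sigma_{\eps}|^2 \le e^{-C_1\psi/a}.$$
On the other hand, (b) and Green's formula give $\int_W u_{\eps}\,\omega_{\eps}^n \ge -C_3$. Together with (a), this bounds $\sup_K |\sigma_{\eps}|$ away from zero on a fixed closed ball $K \subset U$.

In the gauges above, the $\sigma_{\eps}$ are locally bounded solutions of $\bar\partial$-equations whose coefficients converge locally uniformly. By elliptic estimates, a subsequence converges locally uniformly to a holomorphic map $\sigma : T_U \to \SF$. It is nonzero, and $|\sigma|^2 \le e^{-C_1\psi/a}$.
\end{proof}

\begin{lemma}\label{poles}
Let $Z$ be a projective manifold of dimension $n \ge 3$, $E = \sum E_a$ a simple normal crossing divisor, and $B$ a nef class. Suppose that $\nu(B|E_a) \le n-3$ for all $a$, and that $B \equiv H + \sum n_a E_a$ with $H$ ample and all $n_a > 0$. Then every regular algebraic $1$-form on $Z \setminus E$ is holomorphic on $Z$.
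\end{lemma}

\begin{proof}
We first prove a claim. Let $P = \sum p_a E_a$ be a real divisor with some $p_a > 0$. Let $c > 0$ be the maximum of the $p_a/n_a$, attained at $a = 0$, say. We claim that $-P$ is big on a general surface $S \subset E_0$ cut out by $n-3$ members of a suitable very ample system.

Indeed, $-P \equiv c(H - B) + \sum (cn_a - p_a)E_a$, and the last sum is effective and does not contain $E_0$. So it suffices to make $(H-B)|S$ big. Set $\nu := \nu(B|E_0)$ and $H_{\eps} := B + \eps H$. As $\eps \to 0$,
$$H^2 . H_{\eps}^{n-3} . E_0 \ge c' \eps^{n-3-\nu}, \qquad H . B . H_{\eps}^{n-3} . E_0 = O(\eps^{n-2-\nu}),$$
with $c' > 0$. Cut out $S$ by a multiple of a rational class close to $H_{\eps}$, for small $\eps$. Then $H^2 . S > 2H . B . S$, so $(H-B)|S$ is big by \cite[Theorem 2.2.15]{La}. This proves the claim.

Now let $\alpha \ne 0$ be a regular $1$-form on $Z \setminus E$. Let $p_a \in \Z$ be its order of pole along $E_a$ as a section of $\Omega_Z(\log E)$. Suppose that some $p_a > 0$, and take $P$, $E_0$ and $S$ as in the claim. Then $\alpha$ gives a nonzero map from $\SO(-P)|E_0$ to the middle term of
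$$0 \to \Omega_{E_0}(\log(E - E_0)) \to \Omega_Z(\log E)|E_0 \to \SO_{E_0} \to 0 .$$
Its composition with the residue map vanishes, because $-P|S$ is big. So it lands in the first term. Restricting to the general surface $S$, we obtain a big invertible subsheaf of $\Omega_S(\log(E - E_0))$. This contradicts the Bogomolov-Sommese vanishing theorem.

Hence $\alpha$ is a logarithmic form. It is closed, and its residues $r_a \in \C$ satisfy $\sum r_a E_a \equiv 0$. If some $r_a \ne 0$, then the real or imaginary part of $\pm\sum r_a E_a$ is a divisor $P \equiv 0$ with a positive coefficient. This contradicts the claim. So $\alpha$ has no poles.
\end{proof}

\begin{lemma}\label{torus}
Let $(X,g)$ be a strongly primitive Kummer example of positive entropy, given by $(A, G, g_A)$, and let $\phi$ be the linear part of $g_A$. Then $\phi$ is semisimple. There is an integer $b \ge 2$ which divides the dimension of every $\phi$-periodic abelian subvariety of $A$, including $A$ itself.
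\end{lemma}

\begin{proof}
Let $A_0$ be a nonzero $\phi$-periodic abelian subvariety of minimal dimension $b$. Choose $l > 0$ such that $\phi^l(A_0) = A_0$ and $g_A^l$ commutes with $G$. Let $A_0, \dots, A_k$ be the images of $A_0$ under the linear parts of the elements of $G$. Each is $\phi^l$-stable. The map $A/G \to (A/\sum A_i)/G$ is equivariant for $g_A^l$, so $\sum A_i = A$ by strong primitivity.

The minimal polynomial of $\phi^l$ on $A_0$ is irreducible, by the minimality of $A_0$. Hence $\phi$ is semisimple. If $b = 1$, then $\phi^l$ has finite order on each $A_i$, and the entropy is zero. So $b \ge 2$.

Let $A'$ be a periodic abelian subvariety, and add the $A_i$ to it one at a time. By the minimality of $b$, each addition raises the dimension by $0$ or $b$. Thus $b$ divides $n - \dim A'$. Taking $A' = 0$ shows that $b$ divides $n$, and the lemma follows.
\end{proof}

\section{Proofs of the theorems}

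Theorem \ref{ThA} will follow from the two results below. The first uses the dynamics to reach condition (F). The second draws a geometric conclusion from (F) alone.

\begin{theorem}\label{ThD}
Let $(X,g)$ be as in Theorem \ref{ThA}. Suppose that $r \ge 3$, or that $r = 2$ and $\lambda_1\lambda_2 \ne 1$. Then there is a pair $(W, B_W)$ satisfying {\rm (F)}, with $W$ birational to $X$, such that $B$ and $B_W$ have the same pullback to a common resolution.
\end{theorem}

\begin{theorem}\label{ThE}
If $(W,B)$ satisfies {\rm (F)}, then some connected finite \'etale cover of $W \setminus \Null(B)$ has a smooth projective compactification with irregularity $q > 0$.
\end{theorem}

\begin{setup}
{\bf Proof of Theorem \ref{ThB}}
\end{setup}

Fix $\delta > 0$ and $u \ge 0$. In Lemma \ref{jets} (2), take $M = M_0 + uD + vL$, divide by $v^{\nu}$, and let $v \to \infty$. Since $L^{\nu+1} \equiv 0$, the number $t$ disappears in the limit, and we get
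$$\sum_{k=0}^{n-\nu} a_k \, s_k . L^{\nu} . (M_0 + uD + \delta H)^{n-\nu-k} \, \ge \, a_0 \, L^{\nu} . (M_0 + uD)^{n-\nu},$$
where $a_k := \binom{2n}{n-k}\binom{n-k}{\nu} > 0$. Let $\delta \to 0$. The term $k = 0$ cancels the right hand side, so
$$\sum_{k=1}^{n-\nu} a_k \, s_k . L^{\nu} . (M_0 + uD)^{n-\nu-k} \ge 0 \qquad \text{for all } u \ge 0 .$$
Regard this as a polynomial in $u$. By the hypothesis on $K_X$, the term $k = 1$ contributes nothing in degrees $\ge n-\nu-2$. So the degree is at most $n-\nu-2$, and the coefficient of $u^{n-\nu-2}$ is
$$a_2 \, (K_X^2 - c_2(X)) . L^{\nu} . D^{n-\nu-2} = -a_2 \, c_2(X) . L^{\nu} . D^{n-\nu-2}.$$
This coefficient must be nonnegative. \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThD}}
\end{setup}

Lemma \ref{eigen} (1) shows that $n \ge 3$ in both cases.

Case (1). $r = 2$ and $\lambda_1\lambda_2 \ne 1$. Since $\lambda_1^{m_1}\lambda_2^{m_2} = 1$, neither eigenvalue is $1$. So each $\Pi_{ij}$ is an eigenvector of $g^*$ with eigenvalue $(\lambda_i\lambda_j)^{-1} \ne 1$. As $\ch_2(X)$ is $g^*$-invariant, $\ch_2(X) . \Pi_{ij} = 0$. By Lemma \ref{eigen}, we can take $W = X$.

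Case (2). $r \ge 3$. Take $X \dashrightarrow Y$ as in Lemma \ref{mmp}. A $B$-trivial curve is $L_i$-trivial for all $i$, so the $L_i$ descend to nef classes on $Y$. Let $W \to Y$ be a resolution which is an isomorphism over the smooth locus. On a common resolution of $X$ and $W$, a divisor which is exceptional over $X$ or over $Y$ has zero intersection with all $\beta_i$. Hence Lemma \ref{eigen} (4) holds on $W$, and $K_Y . \beta_i = K_W . \beta_i = 0$. Clearly Lemma \ref{eigen} (3) holds on $W$ as well. We shall not use $g$ again in this proof.

We first show that
\begin{equation}\label{Ktriv}
K_W . \Pi_{ij} \equiv 0 \quad \text{for all } i, j .
\end{equation}
Set $\Pi := \Pi_{ij}$. Since $r \ge 3$, we can choose $k \notin \{i,j\}$, and then $L_k . \Pi \equiv 0$. The class $B . \Pi$ is a combination of $\beta_i$ and $\beta_j$, so $K_Y . B . \Pi = 0$. Also $B^2 . \Pi > 0$.

Let $H$ be ample on $Y$, and let $\delta, \delta' > 0$. By Lemma \ref{mmp}, $K_Y + \delta' H + \tau B$ is movable for some $\tau$ depending only on $\delta'$. By Lemma \ref{jets} (1), applied on $W$ and pushed forward, $K_Y + \delta H + tL_k$ is pseudo-effective for some $t$. The product of a pseudo-effective class, a movable class and $n-2$ nef classes is nonnegative. Therefore
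$$(K_Y + \delta H) . (K_Y + \delta' H + \tau B) . \Pi \ge 0 .$$
Let $\delta \to 0$; the term containing $\tau$ then vanishes. Next let $\delta' \to 0$. We obtain $K_Y^2 . \Pi \ge 0$. As $Y$ is terminal, it is smooth in codimension two. So $E . \Pi \equiv 0$ for every exceptional divisor $E$ of $W \to Y$, and $K_W^2 . \Pi = K_Y^2 . \Pi \ge 0$. The Hodge index theorem now gives \eqref{Ktriv}.

Fix $k$, and note that $m_k \le n-2$. Consider the polynomial in $t = (t_1, \dots, t_r)$ given by
$$Q_k(t) := \ch_2(W) . L_k^{m_k} . B_t^{n-m_k-2}.$$
The class $L_k^{m_k} . B_t^{n-m_k-2}$ is a combination of the $\Pi_{ij}$ with $i \le j$ and $i, j \ne k$, whose coefficients are positive multiples of distinct monomials in $t$. By \eqref{Ktriv}, Theorem \ref{ThB} applies to $L = L_k$ and $D = B_t$, and shows that
$$Q_k(t) = -c_2(W) . L_k^{m_k} . B_t^{n-m_k-2} \ge 0 .$$
On the other hand, $\ch_2(W) . B_t^{n-2} \le 0$ by Lemma \ref{Bog}. Dividing by $t_k^{m_k}$ and letting $t_k \to \infty$, we get $Q_k(t) \le 0$. So $Q_k$ vanishes identically, that is, $\ch_2(W) . \Pi_{ij} = 0$ for all $i, j \ne k$.

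Every pair $\{i,j\}$ omits some $k$. Hence $\ch_2(W) . B^{n-2} = 0$, and $(W,B)$ satisfies (F). \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThE}}
\end{setup}

Let $U$, $\SF$ and $\sigma$ be as in Lemma \ref{flat}. Let $(\overline{U}, D)$ be a log smooth compactification of $U$ dominating $W$. All components of $D$ are null. By \ref{conv} (3) and (4), each $\Omega^p_{\overline{U}}(\log D)$ is semistable of slope zero with respect to $B^{n-1}$. A line bundle of positive Iitaka dimension has positive degree with respect to $B^{n-1}$, so it cannot be a subsheaf of $\Omega^p_{\overline{U}}(\log D)$. Thus there are no Bogomolov sheaves, and $U$ is special in the sense of Campana \cite{Ca}.

By Cadorel-Deng-Yamanoi \cite[Theorem A]{CDY}, every complex linear representation of the fundamental group of a smooth special quasi-projective variety has virtually nilpotent image. We apply this to the monodromy group of $\SF$.

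If this group is infinite, it has a subgroup of finite index which maps onto $\Z$. Then a finite \'etale cover $U' \to U$ has $b_1(U') > 0$, and so carries a nonzero logarithmic $1$-form. If the group is finite, let $U' \to U$ be the cover trivializing $\SF$. The components of $\sigma$ are holomorphic $1$-forms on $U'$, not all zero. By the growth condition they are meromorphic at infinity, hence algebraic. In both cases $U'$ carries a nonzero regular algebraic $1$-form.

Normalize $W$ in $U'$. By \ref{conv} (4), the augmented base locus of $B$ on this normalization is the complement of $U'$. So, blowing up only outside $U'$, we get a log smooth compactification $(Z, \sum E_a)$ of $U'$ on which $B \equiv H + \sum n_a E_a$, with $H$ ample and all $n_a > 0$. Each $E_a$ maps into $\Null(B) \subset W$, so $\nu(B|E_a) \le n-3$ by Lemma \ref{small}. Lemma \ref{poles} gives $q(Z) > 0$. \qed

\begin{setup}\label{pfA}
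{\bf Proof of Theorem \ref{ThA} and Remark \ref{rThA} (1)}
\end{setup}

If $r = 2$ and $\lambda_1\lambda_2 = 1$, then $m_1 = m_2$, and alternative (2) holds by Lemma \ref{eigen}. Otherwise, take $W$ as in Theorem \ref{ThD}.

Let $U_X$ be the complement in $X$ of the finitely many null divisors. It is $g$-invariant, because $B$ and $g^*B = \sum \lambda_i L_i$ have the same null divisors. The map $X \dashrightarrow W$ induces a bijection between the non-null prime divisors on the two sides. So $U_X$ and $W \setminus \Null(B_W)$ are isomorphic outside closed subsets of codimension at least two, and they have the same finite \'etale covers.

Take the cover of $U_X$ given by Theorem \ref{ThE}. Since $\pi_1(U_X)$ is finitely generated, we may enlarge it to the cover defined by a characteristic subgroup of finite index. This cover is Galois, with group $G$ say, and $g$ lifts to an automorphism $\tilde g$ normalizing $G$. Let $\tilde X$ be an equivariant resolution of the normalization of $X$ in this cover. Then $G$ and $\tilde g$ act on $\tilde X$, and $q(\tilde X) > 0$. The ramification divisor of $\tilde X \to X$ consists of null divisors. So $K_{\tilde X} . B^{n-1} = 0$, and hence $\kappa(\tilde X) \le 0$.

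Let $\alpha : \tilde X \to A$ be the Albanese map. Both $G$ and $\tilde g$ act on $A$, and $\alpha$ induces a $g$-equivariant dominant rational map $X \dashrightarrow \alpha(\tilde X)/G$. The target is not a point. By strong primitivity, $\alpha$ is generically finite onto its image. Thus $\kappa(\tilde X) \ge 0$, and so $\kappa(\tilde X) = 0$. By Kawamata \cite{Ka1}, $\alpha$ is then surjective with connected fibres, hence birational. So $(X,g)$ is a Kummer example, and Theorem \ref{ThA} is proved.

For the converse in Remark \ref{rThA} (1), take $A$, $G$ and $\phi$ as in Lemma \ref{torus}. Let $p_{\rho} \in \End(A) \otimes \R$ be the spectral projector of $\phi$ for the eigenvalues of modulus $\rho$. It commutes with the linear parts of $G$, since a power of $\phi$ does. Let $H$ be a $G$-invariant ample class. The classes $p_{\rho}^*H$ are nef and $G$-invariant, with ample sum. As $\phi$ is semisimple, $\rho^{-2}\phi^*$ generates a relatively compact group on $p_{\rho}^*\NS_{\R}(A)$. Averaging over its closure turns $p_{\rho}^*H$ into an eigenclass with eigenvalue $\rho^2$, and preserves these properties. The resulting classes descend to $A/G$. Their pullbacks to an equivariant resolution satisfy $(*)$; the inequality $K . B^{n-1} \le 0$ follows from the ramification formula for $A \to A/G$. \qed

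\begin{setup}
{\bf Proof of Theorem \ref{ThC}}
\end{setup}

(1) By Theorem \ref{ThA}, $(X,g)$ is a Kummer example. Since $n$ is prime, $b = n$ in Lemma \ref{torus}. So $A$ has no proper nonzero $\phi$-periodic abelian subvariety. By \cite[Lemma 2.12]{Z1}, a proper $g_A$-periodic subvariety of positive dimension would produce one, so there is none.

Let $X^0$ be the largest open set on which $X \dashrightarrow A/G$ is an open immersion. It is $g$-invariant. By the above, it meets no periodic subvariety of dimension in $\{1, \dots, n-1\}$. A prime divisor in which such subvarieties are dense is thus a component of $X \setminus X^0$, and hence periodic.

(2) Suppose that $X$ is rationally connected. We may assume that $n$ is odd, so that $(X,g)$ is a Kummer example. Since $A/G$ is uniruled, the Reid-Tai criterion gives an element $\gamma \in G \setminus \{1\}$, with a fixed point, of age less than $1$; see \cite{KL}. This means that the eigenvalues other than $1$ of its linear part $\gamma_0$ are $e^{2\pi i\theta_1}, \dots, e^{2\pi i\theta_s}$, with $s \ge 1$, $\theta_k \in (0,1)$ and $\sum \theta_k < 1$.

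The abelian subvariety $(1 - \gamma_0)A$ has dimension $s$, and $1 - \gamma_0$ is an isogeny of it of degree $\prod (2\sin\pi\theta_k)^2 \ge 1$. Since $\log\sin$ is concave, the mean $\bar\theta$ of the $\theta_k$ satisfies $2\sin\pi\bar\theta \ge 1$. So $\bar\theta \ge 1/6$, and $s \le 5$. A power of $\phi$ commutes with $\gamma_0$, so $(1 - \gamma_0)A$ is periodic. By Lemma \ref{torus}, $b$ divides both $s$ and $n$. Hence $n$ is divisible by $3$ or $5$.

Conversely, let $n = bk$ with $b \in \{2,3,5\}$. We take symmetric products of the examples in \cite{OT, Og}. Let $\zeta$ be a primitive sixth root of unity, and set
$$E := \C/\Z[\zeta], \qquad A := (E^b)^k, \qquad G := \langle\zeta\rangle^k \rtimes S_k .$$
The variety $E^b/\langle\zeta\rangle$ is rationally connected for $b \le 5$ \cite{KL}. So is its symmetric product $A/G$. Let $\phi$ act on each factor $E^b$ by the companion matrix of a Pisot unit $\vartheta$ of degree $b$. It induces an automorphism $g$ of positive entropy on an equivariant resolution $X$ of $A/G$. The map $\phi$ is semisimple and commutes with $G$, so the construction in \ref{pfA} gives $(*)$, with no eigenvalue equal to $1$.

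Suppose that $g^l$ preserves a rational fibration. Its pullback defines a saturated subsheaf $\SF \subset T_A$ with algebraic leaves, invariant under $G$ and $\phi^l$. The class $-c_1(\SF)$ is effective and $\phi^l$-invariant. So it has zero intersection with every $\beta_i$, and it vanishes because $B$ is ample on $A$. Therefore $\SF$ is a constant subbundle, and its leaves are the translates of an abelian subvariety.

This subvariety corresponds to a subspace of $(\Q(\zeta)^b)^k$ invariant under $G$ and $\phi^l$. By $G$-invariance, the subspace has the form $V^k$ with $V \subset \Q(\zeta)^b$. The Pisot number $\vartheta^l$ has degree $b$ over $\Q$. Being real, it also has degree $b$ over $\Q(\zeta)$. So $V$ is zero or the whole space, and $g$ is strongly primitive.

(3) Suppose first that alternative (2) of Theorem \ref{ThA} fails. The morphisms $X \leftarrow \tilde X \to A$ of \ref{pfA} are equivariant, generically finite, and defined over $\overline{\Q}$. The assertion is invariant under such morphisms \cite{MZ}, and it holds for self-maps of abelian varieties \cite{Si}. The same argument applies if $q(X) > 0$, since the Albanese map of $X$ is then birational \cite[Theorem 3.2]{Z1}.

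In the remaining case we use the usual canonical height argument (cf.~\cite{LS}). Here $q(X) = 0$, so $g^*L_i$ and $\lambda_i L_i$ are $\R$-linearly equivalent. Hence there are heights $\hat h_i = h_{L_i} + O(1)$ with $\hat h_i \circ g = \lambda_i \hat h_i$, for $i = 1, 2$. Since $B$ is big and the orbit of $x$ is dense, Northcott's theorem shows that
$$h_B(g^k(x)) = \lambda_1^k \hat h_1(x) + \lambda_1^{-k} \hat h_2(x) + O(1)$$
is unbounded above for $k \ge 0$. So $\hat h_1(x) > 0$, and $\liminf h(g^k(x))^{1/k} \ge \lambda_1 = d_1(g)$. The opposite inequality for the upper limit holds for every morphism \cite{KS}. \qed

\end{document}
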